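\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sf}{sf}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bN}{\boldsymbol{N}}
\newcommand{\bp}{\boldsymbol{p}}
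\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Smooth approximation of magnetic links]{A short proof of the smooth
approximation theorem for Dirac operators with magnetic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Portmann, Sok and Solovej proved that the Dirac operator on $\S^3$ with a
magnetic field carried by a link is a norm-resolvent limit of Dirac operators
with smooth fields, and deduced that the singular and the smooth operators have
the same spectral flow. We give a short, self-contained proof of these results.
It rests on an estimate for the smooth operators which is uniform in the width
of the flux tubes. Neither Tamura's two-dimensional convergence theorem nor any
earlier result on the singular operators is used. Their self-adjointness and
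the discreteness of their spectrum come out of the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A magnetic link is a magnetic field with finitely many closed field lines
$\gamma_1,\dots,\gamma_K$, carrying fluxes $2\pi\alpha_1,\dots,2\pi\alpha_K$.
Portmann, Sok and Solovej constructed the corresponding Dirac operators on
$\S^3$ in \cite{PSS1} and studied their spectral flow in \cite{PSS2}. In
\cite{PSS3} they spread each field line over a tube of width $\delta$, and
showed that the resulting smooth operators converge to the singular one in the
norm-resolvent sense as $\delta\to0$. This theorem explains their choice of
self-adjoint extension. It also turns a non-zero spectral flow of singular
operators into zero modes for smooth fields.

The purpose of this paper is to give a simpler proof of that theorem, of its
version with varying fluxes, and of the resulting equality of spectral flows.

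\subsection{Overview}
Zero modes of three-dimensional Dirac operators limit the stability of atoms in
magnetic fields \cite{FLL}. The first examples are due to Loss and Yau
\cite{LY}, and a geometric family was found by Erd\H{o}s and Solovej \cite{ES}.
Magnetic links provide further examples \cite{PSS2,PSS3}; see also \cite{SS}.

In the plane, the limit of a shrinking flux tube was determined by Borg and
Pul\'e \cite{BP} for the Pauli operator and by Tamura \cite{Tam} for the Dirac
operator. The proof in \cite{PSS3}, which is the only one we know of for links,
reduces the problem to Tamura's theorem in two stages. First, an approximating
family is built for every element of the limiting domain, which gives strong
resolvent convergence. Second, eigenfunctions are shown not to concentrate on
the link. The argument also needs the self-adjointness theorem of \cite{PSS1}
and a description of the domain by Bessel functions. For varying fluxes it uses
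continuity results from \cite{PSS1,PSS2}.

Several of our ingredients have earlier sources. From \cite{PSS1,PSS3} we take
the flat model operator near a knot, the local removal of the potential by a
phase, and the idea of controlling curvature errors by applying Lichnerowicz'
formula to a spinor multiplied by a function that vanishes on the knot. A
compactness theorem for the singular operators appears in \cite{PSS1}.
Lemma~\ref{lem:plane} below combines the factorization of Aharonov and Casher
\cite{AC} with a use of Jensen's inequality found in Brezis--Merle \cite{BM}
and, for the Pauli operator, in Erd\H{o}s--Vougalter \cite{EV}. Related Hardy
inequalities are proved in \cite{FK}. The cut-off argument in
Lemma~\ref{lem:sym} is a standard one; compare \cite{BW} for holonomy $-1$. The
final passage to norm convergence is in the spirit of collectively compact
approximation \cite{AP}.

\subsection{Main results}
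Let $\cD_{\ua,\delta}$, $\delta>0$, be the smooth Dirac operator with fluxes
$2\pi\ua$ and tube width $\delta$, and let $\cD_{\ua,0}$ be the singular one.
We prove that
\[
 (\ua,\delta)\longmapsto(\cD_{\ua,\delta}+i)^{-1}
\]
is norm continuous on $[0,1)^K\times[0,\delta_0]$. Our
Theorems~\ref{thm:conv}, \ref{thm:cont} and~\ref{thm:sf} contain Theorems~3, 4
and~8 of \cite{PSS3} (numbered as in the arXiv version), with no additional
hypotheses. The criteria for the absence of zero modes in \cite{PSS3} are a
separate matter and are not discussed here.

The simplification comes from making the main estimates on the smooth operators.
Proposition~\ref{prop:est} shows, uniformly in $\delta$, that a spinor of
bounded graph norm has three properties: its covariant derivative is bounded in
$L^2$ away from the link; the covariant derivative of its component along the
field is bounded in $L^2$ up to the link; and it has little mass near the link.
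The first and third properties give compactness. The second passes to the
limit, where it is exactly the condition defining the domain of $\cD_{\ua,0}$.
Thus no approximating family has to be constructed. The estimate is gauge
invariant, so the crossings of a knot with the other Seifert surfaces need no
separate treatment.

\subsubsection*{\bf Convention}
Links and surfaces are smooth and oriented. Spinors are sections of
$\S^3\times\C^2$, with Clifford map $\bsigma$ and spin connection $\nabla$, and
$\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Inner products are linear
in the second argument, and $\norm{\cdot}$ is the $L^2$-norm or the operator
norm. For a smooth real one-form $a$ we put $\nabla_a=\nabla+ia$. The operator
$-i\bsigma(\nabla_a)$ is self-adjoint on $H^1(\S^3)^2$ and has compact
resolvent. On this space Lichnerowicz' formula reads
\begin{equation}\label{eq:lich}
 \norm{\bsigma(\nabla_a)\psi}^2=\norm{\nabla_a\psi}^2+\tfrac32\norm{\psi}^2
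 +\cip{\psi}{\bsigma(*\d a)\psi}_{L^2}.
\end{equation}

\section{Magnetic links and their smooth approximations}\label{sec:setting}

Sections~\ref{sec:coord}--\ref{sec:sing} set up the objects of \cite{PSS3}. Fix
a link $\gamma=\bigcup_{k=1}^K\gamma_k\subset\S^3$ and write
$\rho=\dist(\cdot,\gamma)$. For each $k$ fix a Seifert surface $S_k$ of
$\gamma_k$ and a closed connected oriented surface $\Sigma_k\supset S_k$.

\subsection{Coordinates and spinors near a knot}\label{sec:coord}
Let $0<\eps<1/2$ be small. A point $\bp$ within distance $\eps$ of $\Sigma_k$
has a nearest point $\bp'\in\Sigma_k$. Let $u_2(\bp)$ be the signed distance
from $\bp$ to $\Sigma_k$, positive on the side of the oriented normal. Let
$u_1(\bp)$ be the signed distance in $\Sigma_k$ from $\bp'$ to $\gamma_k$,
positive in the interior of $S_k$. We write $u_{1,k},u_{2,k}$ when the index
matters. If $|u_1|<\eps$, let $s(\bp)\in\R/\ell_k\Z$ be the arclength parameter
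of the point of $\gamma_k$ nearest to $\bp'$ in $\Sigma_k$. Then
\[
 x=(x_1,x_2,x_3):=(u_1,u_2,s)
\]
identifies the tube $V_k:=\{|u|<\eps\}$ with $\D\times\R/\ell_k\Z$, where
$\D\subset\R^2$ is the disc of radius $\eps$ about $0$. We take $\eps$ so small
that these charts are smooth up to the boundary and that the $\overline{V_k}$
lie in disjoint geodesic tubular neighborhoods of the knots, of radius less than
$1$. On $V_k$, $\rho$ is comparable to $|u|$, and the Riemannian volume is
comparable to $\d x$.

On $\gamma_k$ the vectors
$(\bT,\bS,\bN):=(\partial_3,\partial_1,\partial_2)$ form the orthonormal
Seifert frame. Extend it by parallel transport along the geodesics normal to
$\gamma_k$, so that $\d\rho(\bT)=0$. Let $(\xi_+,\xi_-)$ be a smooth
orthonormal spinor frame on $\overline{V_k}$ in which $\bsigma(\omega)$ has the
matrix $\omega(\bS)\sigma_1+\omega(\bN)\sigma_2+\omega(\bT)\sigma_3$. We need
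only two facts about this frame: in it,
\begin{equation}\label{eq:frame}
 \bsigma(\d x_j)=\sigma_j+O(\rho),\qquad\text{and}\qquad
 \bsigma(\d\rho)\text{ is off-diagonal}.
\end{equation}
Finally, choose $\chi_k\in C_c^\infty(V_k,[0,1])$ equal to $1$ near $\gamma_k$,
and put
\[
 P_k\psi:=\cip{\xi_+}{\chi_k\psi}\,\xi_+ .
\]

\subsection{The smooth potentials}
Fix a probability density $\phi\in C_c^\infty((-1,1)^2)$. Put
$\phi_\delta(v)=\delta^{-2}\phi(v/\delta)$ for
$0<\delta\le\delta_0:=\eps/2$. The approximation in \cite{PSS3} replaces the
current $[S_k]$ by the average $\int\phi_\delta(v)[S_{k,v}]\,\d v$ of the
shifted surfaces $S_{k,v}=\{u_1\ge v_1,\ u_2=v_2\}$. By Fubini's theorem this
average is the current $\omega\mapsto\int_{\S^3}a_{k,\delta}\wedge\omega$,
where
\begin{equation}\label{eq:pot}
 a_{k,\delta}:=\Big(\int_{-\infty}^{u_1}\phi_\delta(t,u_2)\,\d t\Big)\d u_2 .
\end{equation}
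The coefficient vanishes if $|u_2|\ge\delta$ or $u_1\le-\delta$, and does not
depend on $u_1$ if $u_1\ge\delta$. Hence $a_{k,\delta}$, extended by zero, is a
smooth one-form on $\S^3$. For $\ua\in[0,1)^K$ set
\[
 a=a_{\ua,\delta}:=\sum_k2\pi\alpha_k\,a_{k,\delta},\qquad
 \cD_{\ua,\delta}:=-i\bsigma(\nabla_a)=\bsigma(-i\nabla+a).
\]
The field $\d a$ vanishes outside the tubes, and
\begin{equation}\label{eq:field}
 \d a=b\,\d u_1\wedge\d u_2\quad\text{on }V_k,\qquad
 b:=2\pi\alpha_k\phi_\delta(u)\ge0 .
\end{equation}
Since $b\le C\delta^{-2}$ and $\rho\le2\delta$ on the support of $b$, we have,
uniformly in $\ua$ and $\delta$,
\begin{equation}\label{eq:scale}
 \rho^2|\d a|\le C .
\end{equation}

\subsection{Local gauges and the singular operator}\label{sec:sing}
Call a small geodesic ball $U$ \emph{admissible} if, for each $k$, either
$\overline U\cap S_k=\emptyset$ or
$\overline U\subset\{u_{1,k}>0,\ |u_{2,k}|<\eps\}$. Such balls stay away from
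$\gamma$ and cover $\S^3\setminus\gamma$. Let
$J_\delta(t)=\int_{v_2<t}\phi_\delta(v)\,\d v$ for $\delta>0$, and let $J_0$ be
the indicator function of $(0,\infty)$. On an admissible ball $U$ define
\[
 E_{\ua,\delta}:=\exp\Big(2\pi i\sum_{k:\ \overline U\cap S_k\ne\emptyset}
 \alpha_kJ_\delta(u_{2,k})\Big).
\]
By \eqref{eq:pot}, for all $\ua$ and all $\delta>0$ small enough depending on
$U$,
\begin{equation}\label{eq:gauge}
 \nabla_a\psi=\overline{E_{\ua,\delta}}\,\nabla(E_{\ua,\delta}\psi)
 \quad\text{on }U .
\end{equation}
Moreover $E_{\ub,\delta}\to E_{\ua,0}$ almost everywhere as
$(\ub,\delta)\to(\ua,0)$.

The singular potential $\bA=\sum_k2\pi\alpha_k[S_k]$ corresponds to $\delta=0$
in \eqref{eq:gauge}. Write $E=E_{\ua,0}$, and let $H^1_{\bA,\loc}$ be the space
of $\psi\in L^2(\S^3)^2$ such that $E\psi\in H^1_{\loc}(U)^2$ for every
admissible $U$. For such $\psi$ put
\[
 \nabla_{\bA}\psi:=\overline E\,\nabla(E\psi),\qquad
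 \cD_{\bA}\psi:=-i\bsigma(\nabla_{\bA})\psi .
\]
These are well defined on $\S^3\setminus\gamma$, because the phases of two
balls differ by a locally constant factor on their intersection. The minimal
operator $\cD_{\bA}^{(\min)}$ is the restriction of $\cD_{\bA}$ to
\[
 H^1_{\bA}:=\{\psi\in H^1_{\bA,\loc}:\ \nabla_{\bA}\psi\in L^2(\S^3)\}.
\]
It is densely defined, since $H^1_{\bA}$ contains the smooth spinors supported
off $\bigcup_kS_k$. The singular Dirac operator
$\cD_{\ua,0}=\cD_{\bA}^{(-)}$ is the restriction of $(\cD_{\bA}^{(\min)})^*$ to
\begin{equation}\label{eq:dom}
 \dom(\cD_{\ua,0}):=\big\{\psi\in\dom\big((\cD_{\bA}^{(\min)})^*\big):\
 P_k\psi\in H^1_{\bA}\text{ for all }k\big\}.
\end{equation}

\begin{rem}
This is the definition of \cite{PSS1,PSS3}. Indeed, $E$ is locally constant off
the surfaces, so $\nabla_{\bA}=\nabla$ there. The condition that $E\psi$ be
$H^1$ across $S_k$ is the jump condition
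$\psi|_{(S_k)_+}=e^{-2\pi i\alpha_k}\psi|_{(S_k)_-}$, with the jumps
multiplying where surfaces overlap. Those papers also assume that $S_k$ is
transverse to the other knots, which we shall not need.
\end{rem}

\subsection{The approximation theorems}
The next two theorems are proved in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:conv}
For every $\ua\in[0,1)^K$ the operator $\cD_{\ua,0}$ is self-adjoint with
compact resolvent, and
\[
 \lim_{\delta\to0^+}\big\lVert(\cD_{\ua,\delta}+i)^{-1}
 -(\cD_{\ua,0}+i)^{-1}\big\rVert=0 .
\]
\end{theorem}

If $\alpha_k=0$, the smooth operators do not involve $S_k$. So in that case
$\cD_{\ua,0}$ is the operator of the link with $\gamma_k$ deleted, in agreement
with \cite{PSS1}.

\begin{theorem}\label{thm:cont}
The map $(\ua,\delta)\mapsto(\cD_{\ua,\delta}+i)^{-1}$ is continuous in
operator norm on $[0,1)^K\times[0,\delta_0]$.
\end{theorem}

\subsection{Spectral flow and zero modes}
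We use the following properties of the spectral flow $\Sf$, see \cite{BLP}. It
is defined for norm-resolvent continuous paths of self-adjoint operators with
compact resolvent. It is additive under concatenation, invariant under
homotopies with fixed endpoints, and zero on paths of invertible operators.

\begin{theorem}\label{thm:sf}
Let $\ua:[0,1]\to[0,1)^K$ be continuous, and assume that $\cD_{\ua(0),0}$ and
$\cD_{\ua(1),0}$ have trivial kernels. Then for all sufficiently small
$\delta>0$,
\[
 \Sf\big[(\cD_{\ua(t),\delta})_{t\in[0,1]}\big]
 =\Sf\big[(\cD_{\ua(t),0})_{t\in[0,1]}\big].
\]
If this number is not zero, $\cD_{\ua(t),\delta}$ has a zero mode for some $t$.
\end{theorem}

\begin{proof}
The operators $\cD_{\ua(0),0}$ and $\cD_{\ua(1),0}$ have discrete spectrum, so
they are invertible. A self-adjoint operator $D$ is invertible exactly when
$-i$ is not in the spectrum of $(D+i)^{-1}$, and this condition is open. By
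Theorem~\ref{thm:cont}, for small $\delta$ the map
$(t,\delta')\mapsto\cD_{\ua(t),\delta'}$ is therefore continuous on
$[0,1]\times[0,\delta]$ and invertible on the sides $t=0$ and $t=1$. Hence the
other two sides have the same spectral flow. The last claim holds because a
path of invertible operators has no spectral flow.
\end{proof}

\section{Preparations for the proofs of Theorems~\ref{thm:conv}
\&~\ref{thm:cont}}\label{sec:prep}

\subsection{Symmetry of the singular operator}

\begin{lemma}\label{lem:sym}
The adjoint $(\cD_{\bA}^{(\min)})^*$ is the restriction of $\cD_{\bA}$ to
\[
 W:=\{\psi\in H^1_{\bA,\loc}:\ \cD_{\bA}\psi\in L^2(\S^3)^2\},
\]
and $\cD_{\ua,0}$ is symmetric.
\end{lemma}

\begin{proof}
Take a smooth function $\eta:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to
$0$ on $[2,\infty)$. For large $n$ put $\eta_n=\eta(-n^{-1}\log\rho)$. Then
$\eta_n$ vanishes near $\gamma$, equals $1$ where $\rho\ge e^{-n}$, and
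satisfies $|\d\eta_n|\le C/(\rho|\log\rho|)$. We claim that
\begin{equation}\label{eq:cut}
 \big\lVert\,|\d\eta_n|\,\zeta\big\rVert\longrightarrow0
 \qquad\text{for every }\zeta\in H^1_{\bA}.
\end{equation}
The function $w=|\chi_k\zeta|$ is locally $H^1$ off $\gamma$, and
$|\d w|\le|\nabla_{\bA}(\chi_k\zeta)|\in L^2$. On almost every geodesic normal
to $\gamma_k$, regard $w$ as a function of $\tau=-\log\rho\in(0,\infty)$,
extended by zero for small $\tau$. Hardy's inequality
$\int_0^\infty\tau^{-2}w^2\,\d\tau\le4\int_0^\infty|\partial_\tau w|^2\,\d\tau$
becomes
\[
 \int\frac{w^2}{(\rho\log\rho)^2}\,\rho\,\d\rho
 \le4\int|\partial_\rho w|^2\,\rho\,\d\rho .
\]
Integrating over the geodesics gives $w/(\rho\log\rho)\in L^2$, and
\eqref{eq:cut} follows by dominated convergence.

For $\psi,\zeta\in W$, a partition of unity and integration by parts in
admissible balls give
\begin{equation}\label{eq:green}
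 \cip{\cD_{\bA}\psi}{\eta_n\zeta}_{L^2}-\cip{\eta_n\psi}{\cD_{\bA}\zeta}_{L^2}
 =-i\cip{\psi}{\bsigma(\d\eta_n)\zeta}_{L^2}.
\end{equation}
If $\zeta\in H^1_{\bA}$, the right side tends to $0$ by \eqref{eq:cut}. So the
adjoint extends $\cD_{\bA}|_W$. Conversely, let $\psi$ be in the domain of the
adjoint. Testing against $\overline E\zeta$ with $\zeta\in C_c^\infty(U)^2$
shows that $\bsigma(\nabla)(E\psi)\in L^2(U)^2$ in the sense of distributions.
By elliptic regularity $\psi\in H^1_{\bA,\loc}$, and the same test identifies
$\cD_{\bA}\psi$ with $(\cD_{\bA}^{(\min)})^*\psi$. Thus $\psi\in W$.

Now let $\psi,\zeta\in\dom(\cD_{\ua,0})$. By \eqref{eq:frame},
$\bsigma(\d\eta_n)$ is off-diagonal. For large $n$ the right side of
\eqref{eq:green} is therefore bounded in modulus by
\[
 \sum_k\Big(\big\lVert\,|\d\eta_n|P_k\psi\big\rVert\,\norm{\zeta}
 +\norm{\psi}\,\big\lVert\,|\d\eta_n|P_k\zeta\big\rVert\Big).
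\]
This tends to $0$ by \eqref{eq:dom} and \eqref{eq:cut}, which proves the
symmetry.
\end{proof}

\subsection{An inequality in the disc}
The assumption that the fluxes are less than $2\pi$ enters through the next
lemma. Its constant does not depend on how concentrated the field is.

\begin{lemma}\label{lem:plane}
Let $0\le\alpha\le\bar\alpha$, where $0<\bar\alpha<1$, and let
$2<q<2/\bar\alpha$. Let $a=a_1\d u_1+a_2\d u_2$ be a smooth real one-form on
$\D$ with $\d a=2\pi\alpha\mu\,\d u_1\wedge\d u_2$, where
$\mu\in C_c^\infty(\D)$ is a probability density. Put
$\pi_j=-i\partial_j+a_j$. Then
\[
 \norm{g}_{L^q(\D)}\le C(q,\bar\alpha)\,\norm{(\pi_1-i\pi_2)g}_{L^2(\D)}
 \qquad\text{for all }g\in C_c^\infty(\D).
\]
\end{lemma}

\begin{proof}
Let $h(u)=\alpha\int\mu(v)\log|u-v|\,\d v$, so that $\Delta h=2\pi\alpha\mu$.
Since $\D$ has diameter less than $1$, we have $h\le0$ on $\D$. Fix
$p\in(q,2/\bar\alpha)$. By Jensen's inequality,
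\begin{equation}\label{eq:jensen}
 \int_{\D}e^{-ph}\le\int_{\D}\int_{\D}\mu(v)|u-v|^{-p\alpha}\,\d v\,\d u
 \le\int_{|y|\le1}|y|^{-p\bar\alpha}\,\d y=\frac{2\pi}{2-p\bar\alpha}.
\end{equation}
The disc is simply connected, so
$a=-\partial_2h\,\d u_1+\partial_1h\,\d u_2+\d\lambda$ for a smooth real
function $\lambda$. Hence $G:=e^{h+i\lambda}g$ satisfies
\[
 -i(\partial_1-i\partial_2)G=e^{h+i\lambda}(\pi_1-i\pi_2)g .
\]
As $G$ has compact support, integration by parts and $h\le0$ give
\[
 \norm{\nabla G}_{L^2}=\norm{(\partial_1-i\partial_2)G}_{L^2}
 \le\norm{(\pi_1-i\pi_2)g}_{L^2}.
\]
Define $r<\infty$ by $1/q=1/p+1/r$. H\"older's inequality, \eqref{eq:jensen}
and the Sobolev embedding $H^1_0(\D)\subset L^r(\D)$ yield
$\norm{g}_{L^q}\le\norm{e^{-h}}_{L^p}\norm{G}_{L^r}
\le C\norm{\nabla G}_{L^2}$.
\end{proof}

\subsection{The uniform estimate}

\begin{proposition}\label{prop:est}
For each $\bar\alpha\in(0,1)$ there are $C,\kappa>0$ with the following
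property. Let $\ua\in[0,\bar\alpha]^K$, $0<\delta\le\delta_0$ and
$a=a_{\ua,\delta}$. If $\psi\in H^1(\S^3)^2$ and
$\norm{\psi}+\norm{\cD_{\ua,\delta}\psi}\le1$, then
\begin{align}
 \norm{\rho\nabla_a\psi}&\le C,\label{eq:est1}\\
 \norm{\nabla_aP_k\psi}&\le C\qquad(1\le k\le K),\label{eq:est2}\\
 \norm{\psi}_{L^2(\{\rho<t\})}&\le Ct^\kappa\qquad(t>0).\label{eq:est3}
\end{align}
\end{proposition}

\begin{proof}
By density we may assume that $\psi$ is smooth. All constants below are
independent of $\ua$, $\delta$ and $\psi$.

\smallskip\noindent\emph{The weighted gradient.}
Apply \eqref{eq:lich} to $\rho\psi\in H^1(\S^3)^2$. Since $|\d\rho|\le1$, the
bound \eqref{eq:scale} gives
\[
 \norm{\nabla_a(\rho\psi)}^2\le\norm{\cD_{\ua,\delta}(\rho\psi)}^2
 +\int\rho^2|\d a|\,|\psi|^2\le C .
\]
This proves \eqref{eq:est1}.

\smallskip\noindent\emph{The component along the field.}
Fix $k$ and write $\chi_k\psi=f_+\xi_++f_-\xi_-$ and $f=(f_+,f_-)$. Norms of
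$f$ and its derivatives are taken in $L^2(\D\times\R/\ell_k\Z,\d x)$. Put
\[
 \pi_j=-i\partial_j+a(\partial_j),\qquad
 \cT=\sigma_1\pi_1+\sigma_2\pi_2+\sigma_3\pi_3 .
\]
Here $a$ is the full potential, including the terms from the other knots. We
have $\cD_{\ua,\delta}=-i\sum_j\bsigma(\d x_j)(\nabla_a)_{\partial_j}$, and the
spinors $\nabla\xi_\pm$ are bounded. So \eqref{eq:frame} gives the pointwise
bound
\[
 |\cT f|\le|\cD_{\ua,\delta}(\chi_k\psi)|+C\rho|\nabla_a(\chi_k\psi)|+C|\psi| .
\]
By \eqref{eq:est1}, $\norm{\cT f}\le C$.

The $\pi_j$ are symmetric, and
$[\pi_j,\pi_l]=-i\,\d a(\partial_j,\partial_l)$. By \eqref{eq:field}, $\pi_3$
commutes with $\pi_1$ and $\pi_2$, while $[\pi_1,\pi_2]=-ib$. Therefore
\[
 \cT^2=\pi_1^2+\pi_2^2+\pi_3^2+b\sigma_3,\qquad
 \pi_1^2+\pi_2^2-b=(\pi_1+i\pi_2)(\pi_1-i\pi_2),
\]
and consequently
\begin{equation}\label{eq:squares}
 \norm{\cT f}^2=\sum_{j=1}^3\norm{\pi_jf_+}^2+\int b|f_+|^2\,\d x
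 +\norm{\pi_3f_-}^2+\norm{(\pi_1-i\pi_2)f_-}^2 .
\end{equation}
Since $b\ge0$, every term on the right is non-negative, and hence bounded by a
constant. As $P_k\psi=f_+\xi_+$, the bound on the first sum proves
\eqref{eq:est2}.

\smallskip\noindent\emph{The mass near the link.}
By \eqref{eq:squares}, $\norm{(\pi_1-i\pi_2)f_\pm}\le C$ for both signs. Fix
$q\in(2,2/\bar\alpha)$ and put $\kappa=1-2/q$. By \eqref{eq:field},
Lemma~\ref{lem:plane} applies on each disc $\{s=\mathrm{const}\}$ with
$\mu=\phi_\delta$. Together with H\"older's inequality it gives
\[
 \int_{|u|<t}|f_\pm|^2\,\d x
 \le Ct^{2\kappa}\int\norm{f_\pm(\cdot,s)}_{L^q(\D)}^2\,\d s
 \le Ct^{2\kappa}\norm{(\pi_1-i\pi_2)f_\pm}^2\le Ct^{2\kappa}.
\]
Summing over $k$ proves \eqref{eq:est3} for small $t$. For the remaining $t$ it
follows from $\norm{\psi}\le1$.
\end{proof}

\section{Proof of Theorems~\ref{thm:conv} \&~\ref{thm:cont}}\label{sec:proof}

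Fix $\ua\in[0,1)^K$. By an \emph{approximating sequence} we mean a sequence
$\cD_n=\cD_{\ua_n,\delta_n}$ with $\delta_n>0$ and
$(\ua_n,\delta_n)\to(\ua,0)$.

\subsection{Compactness}

\begin{lemma}\label{lem:comp}
Let $(\cD_n)$ be an approximating sequence, let $z\in\{i,-i\}$, and let
$g_n\rightharpoonup g$ weakly in $L^2(\S^3)^2$. Then a subsequence of
$\psi_n:=(\cD_n+z)^{-1}g_n$ converges in norm to some
$\psi\in\dom(\cD_{\ua,0})$ with $(\cD_{\ua,0}+z)\psi=g$.
\end{lemma}

\begin{proof}
Both $\norm{\psi_n}$ and $\norm{\cD_n\psi_n}$ are at most $\norm{g_n}$, which
is bounded. So the estimates of Proposition~\ref{prop:est} hold for $\psi_n$,
with constants independent of $n$. Pass to a subsequence with
$\psi_n\rightharpoonup\psi$. Then $\cD_n\psi_n\rightharpoonup g-z\psi$.

Write $a_n=a_{\ua_n,\delta_n}$. On an admissible ball $U$ the phases
$E_n=E_{\ua_n,\delta_n}$ have modulus one and converge almost everywhere to
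$E$. Hence multiplication by $E_n$ and by $\overline{E_n}$ converges strongly
on $L^2(U)$. In particular $E_n\psi_n\rightharpoonup E\psi$ in $L^2(U)^2$. By
\eqref{eq:gauge} and \eqref{eq:est1}, $E_n\psi_n$ is bounded in $H^1(U)^2$ for
large $n$. So it converges to $E\psi$ weakly in $H^1(U)^2$ and, by Rellich's
theorem, strongly in $L^2(U)^2$. Multiplying by $\overline{E_n}$, we conclude
that $\psi\in H^1_{\bA,\loc}$ and that
\begin{equation}\label{eq:local}
 \psi_n\to\psi,\qquad\nabla_{a_n}\psi_n\rightharpoonup\nabla_{\bA}\psi
 \qquad\text{in $L^2$ on each compact subset of }\S^3\setminus\gamma .
\end{equation}

It follows that $\cD_{\bA}\psi=g-z\psi$, so $\psi\in W$. Since $P_k$ is a
smooth matrix-valued function, \eqref{eq:local} also gives
$\nabla_{a_n}P_k\psi_n\rightharpoonup\nabla_{\bA}P_k\psi$ on these compact
sets. By \eqref{eq:est2} and weak lower semicontinuity, the $L^2$-norm of
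$\nabla_{\bA}P_k\psi$ over any such set is bounded by a constant independent of
the set. Thus $P_k\psi\in H^1_{\bA}$. By Lemma~\ref{lem:sym},
$\psi\in\dom(\cD_{\ua,0})$ and $(\cD_{\ua,0}+z)\psi=g$.

Finally, \eqref{eq:est3} passes to the weak limit. With \eqref{eq:local} it
gives $\limsup_n\norm{\psi_n-\psi}\le Ct^\kappa$ for every $t>0$. Hence
$\psi_n\to\psi$ in norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}
Taking $g_n=g$ in Lemma~\ref{lem:comp} shows that $\cD_{\ua,0}\pm i$ are both
onto. Since $\cD_{\ua,0}$ is symmetric, it is self-adjoint. Write
$R(\ub,\delta)=(\cD_{\ub,\delta}+i)^{-1}$. The limit in Lemma~\ref{lem:comp}
for $z=i$ must then be $R(\ua,0)g$, whatever the subsequence. So for the
resolvents $R_n$ of any approximating sequence,
\begin{equation}\label{eq:weakstrong}
 g_n\rightharpoonup g\quad\Longrightarrow\quad
 R_ng_n\to R(\ua,0)g\ \text{ in norm}.
\end{equation}

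Let $R_n$ and $R_n'$ be the resolvents of two approximating sequences. Choose
unit vectors $g_n$ with $\norm{R_n-R_n'}\le2\norm{(R_n-R_n')g_n}$. Every
subsequence has a further subsequence along which $g_n$ converges weakly, and
along it $(R_n-R_n')g_n\to0$ by \eqref{eq:weakstrong}. Hence
$\norm{R_n-R_n'}\to0$. By Cauchy's criterion, $R(\ub,\delta)$ has a limit in
operator norm as $(\ub,\delta)\to(\ua,0)$ with $\delta>0$. Taking $g_n=g$ in
\eqref{eq:weakstrong} identifies this limit:
\begin{equation}\label{eq:limit}
 \lim_{(\ub,\delta)\to(\ua,0),\ \delta>0}\norm{R(\ub,\delta)-R(\ua,0)}=0 .
\end{equation}
In particular $R(\ua,0)$ is a norm limit of compact operators, and so is
compact.\qed

\subsection{Proof of Theorem~\ref{thm:cont}}
For $\delta,\delta'>0$ the resolvent identity gives
\[
 \norm{R(\ua,\delta)-R(\ub,\delta')}
 \le\norm{a_{\ua,\delta}-a_{\ub,\delta'}}_{L^\infty}.
\]
By \eqref{eq:pot} this proves continuity at the points with $\delta>0$.

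Now let $\theta>0$. By \eqref{eq:limit} there is a relatively open neighborhood
$O$ of $(\ua,0)$ such that $\norm{R(\ub,\delta)-R(\ua,0)}\le\theta$ for all
$(\ub,\delta)\in O$ with $\delta>0$. If $(\ub,0)\in O$, let $\delta\to0^+$ in
this inequality and apply Theorem~\ref{thm:conv} at $\ub$. The inequality then
holds on all of $O$, which proves continuity at $(\ua,0)$.\qed

\end{document}
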